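# A Short Proof of the Chrobak Normal Form for One Letter Tropical Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor, Jecker, Mazowiecki, Orlikowski, Purser and Sinclair-Banks showed that a unary weighted automaton over $\mathbb Z_\infty(\min,+)$ can be converted, in polynomial time, into a union of linearly many deterministic automata of quadratic size, and into a Chrobak normal form of quadratic size. We give a proof whose only combinatorial step is one application of the pigeonhole principle, which cuts one cycle out of one run. For an automaton with $N$ states, the resulting normal form has a stem of $N^2$ states and at most $N$ states on all its cycles together. We also derive directly their theorem that determinisation, register reduction, width reduction and two boundedness problems are coNP-complete.

## 1 Introduction

A weighted automaton over the tropical semiring maps each word to the least weight of an accepting run on it. Such an automaton need not have a deterministic equivalent, and only recently was the existence of one shown to be decidable [2]. More is known over a one letter alphabet. There, every automaton is equivalent to a finite union of deterministic ones, by work of Gaubert [6], and Lombardy [12] gave a decision procedure for determinisation.

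Almagor et al. [1] made Gaubert's decomposition efficient. Their main theorem turns an $N$-state automaton, in polynomial time, into a union of at most $N$ deterministic automata of quadratic size. These share their initial paths, so they merge into a weighted version of Chrobak's normal form [5, 19]. The same paper builds on this to prove five decision problems coNP-complete.

**Our contributions.** We reprove the decomposition and the normal form together (Theorem 2), with smaller bounds. Below, $W$ is the largest absolute weight in the input.

| | Bound in [1] | Theorem 2 |
|---|---|---|
| Deterministic automata in the union | $N$ | $N$ |
| States, and transitions, of each | $2N^2+N$ | $N^2+N$ |
| Stem states of the normal form | $2N^2-1$ | $N^2$ |
| States on all cycles together | $N^2$ | $N$ |
| States, and transitions, of the normal form | $3N^2$ | $N^2+2N-1$ |
| Absolute weights | $8N^2W$ | $4N^2W$ |

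The difficulty in this theorem is to shorten a run by a multiple of the length of a cheap cycle $\gamma$ while keeping the run in contact with $\gamma$. We attach to each state one bit that records whether $\gamma$ has been met, and we inspect the run once every $\mathsf{len}(\gamma)$ steps. Any repetition then gives a cut with both properties. The same bit lets us compute the weights of the normal form.

We then obtain the coNP-completeness theorem (Theorem 8) from one finite set of slopes and one reduction. This part needs no gap characterisation of determinisability, no inclusion test for unary NFA, and no reductions between boundedness and determinisation. We do not revisit the separate parameterised lower bounds of [1].

**Related work.** Our outer loop, which repeatedly deletes a cycle of optimal average weight, is Nachtigall's decomposition of tropical matrix powers [14]. Sergeev and Schneider [17] give an algebraic version of it and a polynomial-time algorithm. The statement of our key lemma (Lemma 3) also follows from earlier work, namely that of Hartmann and Arguelles [10]. What we simplify is the proof of this periodicity step. The closest earlier proofs go as follows.

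- The proof in [1] marks a visit to each state of a run and strips off unmarked short cycles. It trades these for copies of one cycle using a zero-sum lemma, and reinserts the leftovers. Periodicity and computability then take separate arguments.
- Hartmann and Arguelles also select cycles by the zero-sum lemma. Removing them may disconnect the run, so it has to be reconnected (see [15, Section 5]).
- The simplest earlier proof we know is Nachtigall's, as streamlined by Nowak and Charron-Bost [15, Section 4]. For each state $h$ of $\gamma$, it proves periodicity for the runs into $h$ and for the runs out of $h$. It combines the two by a result on convolutions of eventually periodic sequences, and then optimises over $h$. The threshold obtained is $2N^2-N$.

Our proof treats the whole run and all states of $\gamma$ at once. It reaches the threshold $N^2$ with no zero-sum lemma, reconnection or convolution.

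Inspecting a run at regular intervals corresponds to Nachtigall's passage to a matrix power. Cuts between congruent positions also appear in the work of Merlet, Nowak and Sergeev [13], whose longer analysis gives the sharper threshold $(N-1)^2+1$ for their matrix expansions. For unweighted automata, sharper or simpler constructions of the normal form are due to Geffert [9], Gawrychowski [8] and Sawa [16]. Gavalec [7] proved NP-hardness of a periodicity problem for tropical matrix powers that is close to determinisation.

## 2 Preliminaries

We write $\mathbb Z_\infty=\mathbb Z\cup\{\infty\}$ and $[d]=\{1,\dots,d\}$, with the conventions $\infty+a=\infty$ and $\min\emptyset=\infty$.

**Weighted automata.** A *unary WFA* $\mathcal A=\langle Q,Q_0,\Delta,F\rangle$ is a finite directed graph on the states $Q$, with initial states $Q_0$ and accepting states $F$. Its transitions $\Delta$ carry integer weights, written in binary, and $\|\mathcal A\|$ is their largest absolute value. It is *deterministic* if it has one initial state and at most one transition leaves each state. We do not need to assume that automata are trim.

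**Runs.** A *run* of length $n$ is a walk $q_0\to\dots\to q_n$, and $q_t$ is its state at *time* $t$. Its weight is the sum of its transition weights. It is *accepting* if $q_0\in Q_0$ and $q_n\in F$. We write $\mathcal A(n)$ for the least weight of an accepting run of length $n$, so $\mathcal A(0)\in\{0,\infty\}$. Automata are *equivalent* if they compute the same function.

The usual dynamic programme $D_{t+1}(q)=\min_{(p,c,q)\in\Delta}(D_t(p)+c)$ finds a lightest run of length $n$ between two given sets of states. It takes time polynomial in $n$ and the size of $\mathcal A$.

**Width.** The *width* of $\mathcal A$ is the maximum, over $n$, of the number of states reachable from $Q_0$ in exactly $n$ steps.

**Slopes.** A *cycle* is a run of positive length that ends where it starts. It is *simple* if it has no other repetition of states. Its *slope* is its weight divided by its length. A run *meets* a cycle if they share a state.

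**Fact 1** (see [11]). *If $\mathcal A$ has a cycle, then we can find in polynomial time a simple cycle whose slope is minimal among all cycles of $\mathcal A$.*

*Proof.* A cycle that is not simple splits into two shorter cycles, one of which has slope at most that of the whole. So the minimal slope is attained, and every shortest cycle attaining it is simple. For each state $q$ and each $\ell\in[|Q|]$, compute a lightest cycle of length $\ell$ at $q$, if there is one. Among those of least slope, return a shortest one. ∎

## 3 Computing the Normal Form

A unary WFA is in *Chrobak normal form* if it consists of a path $s_0\to\dots\to s_{T-1}$, called the *stem*, and $k\ge0$ disjoint simple cycles, each entered by one transition from $s_{T-1}$. Its only initial state is $s_0$.

Keeping the stem and just one cycle gives a deterministic automaton, which we call a *lasso*. If $k=0$, we count the stem as the only lasso. An automaton in normal form computes the minimum of its lassos.

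**Theorem 2.** *Given a unary WFA $\mathcal A$ with $N\ge1$ states, we can compute in polynomial time an equivalent unary WFA $\mathcal B$ in Chrobak normal form such that*

1. *the stem has $N^2$ states;*
2. *the cycles have at most $N$ states in total; and*
3. *$\|\mathcal B\|\le4N^2\|\mathcal A\|$.*

*In particular, $\mathcal B$ has at most $N^2+N$ states and $N^2+2N-1$ transitions. Its lassos are at most $N$ deterministic automata whose minimum is $\mathcal A$. Each has at most $N^2+N$ states, at most as many transitions, and the weight bound in (3).*

We first show that the runs meeting a cycle of minimal slope behave periodically. We then turn periodic functions into an automaton.

### 3.1 One Cut Suffices

**Lemma 3.** *Consider a unary WFA with at most $N$ states. Let $\gamma$ be a simple cycle, of length $\ell$ and weight $w$, whose slope is minimal among all its cycles. Let $f(n)$ be the least weight of an accepting run of length $n$ that meets $\gamma$. Then*
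$$f(n+\ell)=f(n)+w\qquad\text{for all } n\ge N^2 .$$

*Proof.* A run that meets $\gamma$ can take extra turns around $\gamma$, starting from a shared state. Hence $f(n+\ell)\le f(n)+w$.

For the reverse inequality, we may assume that $f(n+\ell)$ is finite. Let $q_0\to\dots\to q_{n+\ell}$ be a run attaining it. Give time $t$ the *label* $(q_t,b_t)$, where $b_t=1$ if one of $q_0,\dots,q_t$ lies on $\gamma$, and $b_t=0$ otherwise. The $\ell$ states of $\gamma$ never occur with the bit $0$, so there are at most $2N-\ell$ labels. Since $(2N-\ell)\ell\le N^2\le n$, the run includes the $2N-\ell+1$ times
$$0,\ \ell,\ 2\ell,\ \dots,\ (2N-\ell)\ell .$$
Two of them, $t<t'$, have the same label.

The part of the run between $t$ and $t'$ is a cycle of length $j\ell$ for some $j\ge1$. By the choice of $\gamma$, its weight is at least $jw$. Cut it out. What remains is an accepting run that still meets $\gamma$: if the common bit is $1$, there was a meeting by time $t$, and if it is $0$, the first meeting came after $t'$.

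Now insert $j-1$ turns around $\gamma$. The new run has length $n$, so
$$f(n)\le f(n+\ell)-jw+(j-1)w=f(n+\ell)-w.\qquad∎$$

### 3.2 Assembling the Automaton

As in [1], we take differences of consecutive values as transition weights.

**Lemma 4.** *Let $g,f_1,\dots,f_k:\mathbb N\to\mathbb Z_\infty$, where $k\geq 0$ and $g(0)\in\{0,\infty\}$. Suppose there are integers $T\ge1$, $\ell_i\ge1$ and $w_i$ such that, for all $n\ge T$ and $i\in[k]$,*
$$g(n)=\min_{j\in[k]}f_j(n)\qquad\text{and}\qquad f_i(n+\ell_i)=f_i(n)+w_i .$$
*Then $g$ is computed by a unary WFA in Chrobak normal form with $T$ stem states and cycles of lengths $\ell_1,\dots,\ell_k$.*

*Proof.* Assign the *values* $g(0),\dots,g(T-1)$ to the stem states. Assign $f_i(T),\dots,f_i(T+\ell_i-1)$ to the states of the $i$-th cycle, starting at its entry state. Make a state accepting exactly when its value is finite.

Let $h(s)$ be the value of $s$ if it is finite, and $0$ otherwise. Give each transition $s\to s'$ the weight $h(s')-h(s)$. Then add $w_i$ to the transition from the last state of the $i$-th cycle back to its entry state.

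Since $h(s_0)=0$, the differences along a run from $s_0$ to $s$ sum to $h(s)$. So the automaton outputs $g(n)$ for $n<T$. For $n\ge T$, write $n=r+x\ell_i$ with $T\le r<T+\ell_i$. The $i$-th lasso completes $x$ turns and outputs $f_i(r)+xw_i=f_i(n)$. The minimum over $i$ is $g(n)$. ∎

*Proof of Theorem 2.* Put $\mathcal A_1=\mathcal A$. While $\mathcal A_i$ has a cycle, let $\gamma_i$ be the cycle of $\mathcal A_i$ given by Fact 1, with length $\ell_i$ and weight $w_i$. Let $f_i$ be the function of Lemma 3 for $\mathcal A_i$ and $\gamma_i$, and delete the states of $\gamma_i$ to obtain $\mathcal A_{i+1}$. The deleted cycles are disjoint, so this stops after $k$ rounds with $\ell_1+\dots+\ell_k\le N$.

A run of $\mathcal A_i$ either meets $\gamma_i$ or is a run of $\mathcal A_{i+1}$. Thus $\mathcal A_i(n)=\min\{f_i(n),\mathcal A_{i+1}(n)\}$. The automaton $\mathcal A_{k+1}$ is acyclic, so it has no run of length $N$ or more. Together with Lemma 3, this gives
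$$\mathcal A(n)=\min_{j\in[k]}f_j(n),\qquad f_i(n+\ell_i)=f_i(n)+w_i\qquad(n\ge N^2,\ i\in[k]).\tag{$*$}$$
Lemma 4, with $g=\mathcal A$ and $T=N^2$, yields an equivalent $\mathcal B$ satisfying (1) and (2).

Every finite value used in that construction is the weight of a run of $\mathcal A$ of length at most $N^2+N-1$, and $|w_i|\le N\|\mathcal A\|$. Hence
$$\|\mathcal B\|\le(2N^2+3N-2)\|\mathcal A\|\le4N^2\|\mathcal A\|.$$

Finally, the construction needs only the numbers $\mathcal A(n)$ and $f_i(n)$ for $n<N^2+N$. The dynamic programme computes $\mathcal A(n)$. It also computes $f_i(n)$ when run on the labels $(q,b)$ of Lemma 3: follow the transitions of $\mathcal A_i$, set the bit on starting in or entering $\gamma_i$, and accept only with the bit set. So the construction takes polynomial time. ∎

**Remark 5.** The leading term $N^2$ is optimal, as Wielandt's classical digraph shows. For $N\ge3$, take the cycle $0\to1\to\dots\to N-1\to0$ with the extra transition $N-2\to0$. Let $0$ be the only initial state and the only accepting state. The accepted lengths are $aN+b(N-1)$ for $a,b\in\mathbb N$, so the largest rejected length is the Frobenius number $N^2-3N+1$. Acceptance in a normal form is periodic beyond the stem, so the stem needs at least $N^2-3N+2$ states.

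## 4 Minimising Width and Registers

A unary *cost register automaton* with $d$ registers, or $d$-CRA [4], has a finite set $P$ of control states, an initial state $p_0$, and a successor map $\delta:P\to P$. Each $p\in P$ has a matrix $U_p\in\mathbb Z_\infty^{d\times d}$ and a set $\mathrm{fin}(p)\subseteq[d]$, which is empty if $p$ rejects. All registers start at $0$. A step from $p$ moves to $\delta(p)$ and simultaneously sets $r_j\leftarrow\min_i(r_i+U_p(i,j))$. The output in state $p$ is $\min_{i\in\mathrm{fin}(p)}r_i$.

We use the standard translation of a $d$-CRA into a WFA [3, 4]. Take the states $P\times[d]$, with $\{p_0\}\times[d]$ initial and with $(p,i)$ accepting when $i\in\mathrm{fin}(p)$. Add a transition $(p,i)\to(\delta(p),j)$ of weight $U_p(i,j)$ whenever this is finite. By induction, register $j$ after $n$ steps holds the least weight of a run of length $n$ from an initial state to $(\delta^n(p_0),j)$. So we obtain, in polynomial time, an equivalent WFA of width at most $d$.

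The *width reduction* problem takes a unary WFA and a number $d$ below its width, and asks for an equivalent WFA of width at most $d$. The *register reduction* problem asks the same about CRAs and their numbers of registers. We assume $d\ge1$, since the case $d=0$ is an emptiness test. The *determinisation* problem asks whether a unary WFA has a deterministic equivalent.

**Theorem 6.** *Determinisation, width reduction and register reduction are in coNP.*

### 4.1 Limit Slopes

Fix $\mathcal A$ and the decomposition $(*)$. Put $\alpha_i=w_i/\ell_i$ and $L=\ell_1\cdots\ell_k\le2^N$. For $n\ge N^2$, define
$$\sigma(n)=\min\{\alpha_i: f_i(n)<\infty\}.$$
Let $S$ be the set of finite values of $\sigma$, which we call the *limit slopes*. Then $|S|\le N$.

By $(*)$, we have $\sigma(n+L)=\sigma(n)$ and
$$\mathcal A(n+xL)=\min_i\,\bigl(f_i(n)+xL\alpha_i\bigr)\qquad(x\in\mathbb N).$$
If $\sigma(n)=\infty$, all these values are infinite. Otherwise they are all finite. Among finitely many affine functions of $x$, one of least slope is eventually the lowest. So, for finite $\sigma(n)$, there is an integer $c_n$ with
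$$\mathcal A(n+xL)=c_n+xL\,\sigma(n)\qquad\text{for all sufficiently large }x.\tag{$**$}$$

Every value of $\sigma$ occurs in the *window* $N^2\le n<N^2+L$, whose elements have $O(N)$ bits. Given such an $n$ in binary, we compute $\sigma(n)$ in polynomial time: reduce $n-N^2$ modulo each $\ell_i$ and see which cycles of $\mathcal B$ accept.

### 4.2 Counting Limit Slopes

The following characterisation is that of [1], where $S$ appears as the set of slopes of the non-redundant components. The last implication in the proof is their separation argument.

**Proposition 7.** *For $d\ge1$, the following are equivalent:*

1. *$|S|\le d$;*
2. *$\mathcal A$ computes the minimum of $d$ deterministic unary WFAs, not necessarily distinct;*
3. *$\mathcal A$ is equivalent to a $d$-CRA;*
4. *$\mathcal A$ is equivalent to a unary WFA of width at most $d$.*

*Proof.* (1)⇒(2). For $\alpha\in S$, let $g_\alpha(n)=\mathcal A(n)$ if $n\ge N^2$ and $\sigma(n)=\alpha$, and let $g_\alpha(n)=\infty$ otherwise. The window is finite, so $(**)$ gives a $T\ge N^2$ such that, for all $n\ge T$ and $\alpha\in S$,
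$$\mathcal A(n)=\min_{\beta\in S}g_\beta(n)\qquad\text{and}\qquad g_\alpha(n+L)=g_\alpha(n)+L\alpha .$$
Each $L\alpha$ is an integer. Lemma 4 therefore gives a normal form with $\max\{1,|S|\}\le d$ lassos. Repeat one of them if necessary.

(2)⇒(3). Complete each deterministic automaton with a rejecting sink, and use their product as the control. Register $i$ accumulates the weights of the $i$-th automaton. It is an output register whenever that automaton is in an accepting state.

(3)⇒(4). This is the translation above.

(4)⇒(1). Let $\mathcal A'$ be equivalent to $\mathcal A$. For each $\alpha\in S$, fix $n_\alpha$ with $\sigma(n_\alpha)=\alpha$. Given $x$, take a lightest accepting run of $\mathcal A'$ of length $n_\alpha+xL$, and let $\pi_\alpha$ be its prefix of length $xL$. The omitted suffix has fixed length, so by $(**)$ the weight of $\pi_\alpha$ is $xL\alpha+O(1)$ as $x\to\infty$.

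For large $x$, these weights are pairwise distinct. If two of the prefixes ended in the same state, the lighter could replace the heavier, contradicting the choice of the runs. Thus $\mathcal A'$ reaches at least $|S|$ states in exactly $xL$ steps. ∎

*Proof of Theorem 6.* If the input is a CRA, translate it into a WFA. For determinisation, take $d=1$. By Proposition 7, the answer is negative exactly when $|S|>d$. This is certified by $d+1\le N$ elements of the window on which $\sigma$ takes distinct finite values. ∎

## 5 Boundedness and Hardness

A unary WFA is *value bounded* if its finite outputs form a bounded set of integers. It is *bounded* if, in addition, it never outputs $\infty$.

**Theorem 8.** *Over a unary alphabet, each of determinisation, width reduction, register reduction, boundedness and value boundedness is coNP-complete.*

*Proof.* **Upper bounds.** Theorem 6 covers the first three problems. The finitely many progressions $n+L\mathbb N$, with $n$ in the window, contain all lengths from $N^2$ on. So, by $(**)$, $\mathcal A$ is value bounded if and only if $S\subseteq\{0\}$. A violation is certified by one element of the window.

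Moreover, if $\mathcal A$ outputs $\infty$ at all, it does so on some $n<N^2+L$. We can check such an $n$ on the stem of $\mathcal B$, or by computing $\sigma(n)$. Hence both boundedness problems are in coNP.

**Lower bounds.** One reduction from 3-CNF unsatisfiability serves for all five problems. It combines the prime encoding of Stockmeyer and Meyer [18] with the loop of weight one used in [1].

Given a formula, discard its tautological clauses and add the clause $\neg y$ for a fresh variable $y$. The resulting formula $\varphi$ is satisfiable exactly when the original one is, and it is false when all variables are true. Let $y_1,\dots,y_m$ be its variables, and let $p_1,\dots,p_m$ be the first $m$ primes, which are polynomially bounded in $m$. A number $n$ *encodes* the assignment in which $y_j$ is true exactly when $p_j$ divides $n$. This assignment depends only on $n$ modulo $M=p_1\cdots p_m$. By the Chinese remainder theorem, every assignment is encoded.

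For each clause, take a cycle of zero-weight transitions that counts $n$ modulo the product of the at most three primes of its variables. It starts at residue $0$ and accepts the residues that falsify the clause. Let $\mathcal A_\varphi$ be the disjoint union of these cycles and one initial, accepting state with a loop of weight $1$. This automaton is built in polynomial time, and its width is its number of components, which is at least two. It computes
$$\mathcal A_\varphi(n)=\begin{cases}n&\text{if $n$ encodes a satisfying assignment,}\\0&\text{otherwise.}\end{cases}$$

If $\varphi$ is unsatisfiable, then $\mathcal A_\varphi$ is constantly $0$. It is therefore bounded, value bounded and determinisable, and it has equivalents of width one and with one register.

If $\varphi$ is satisfiable, let $N$ be the number of states of $\mathcal A_\varphi$. Choose $n_1\ge N^2$ encoding a satisfying assignment, and a multiple $n_0\ge N^2$ of $M$. Letting $x$ range over multiples of $M$ in $(**)$ gives $\sigma(n_1)=1$ and $\sigma(n_0)=0$. So $\{0,1\}\subseteq S$, and $\mathcal A_\varphi$ has none of the five properties.

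For register reduction, it remains to present $\mathcal A_\varphi$ as a CRA of polynomial size. Use one register per state, and two control states that distinguish time $0$ from later times. Every step applies the transition matrix of $\mathcal A_\varphi$, except that in the first step the rows of non-initial states are set to $\infty$. The output registers are $Q_0\cap F$ at time $0$ and $F$ afterwards. This CRA is equivalent to $\mathcal A_\varphi$, which completes the reduction, with target $d=1$. ∎

## 6 Future Directions

Theorem 2 and Remark 5 place the worst-case stem size between $N^2-3N+2$ and $N^2$. We have not optimised the linear term, and the thresholds in [13] suggest that the upper bound can be lowered. It would be interesting to know whether the exact bound also has a proof by a single cut.

## References

1. S. Almagor, I. Jecker, F. Mazowiecki, Ł. Orlikowski, D. Purser, H. Sinclair-Banks. Representing one letter weighted automata over the tropical semiring. *CONCUR 2026*, LIPIcs 391. arXiv:2606.26038.
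2. S. Almagor, G. Arbel, S. Sheinvald. Determinization of min-plus weighted automata is decidable. *SODA 2026*.
3. S. Almagor, G. Arbel, S. Sheinvald. Unambiguisability and register minimisation of min-plus models. Preprint, 2025.
4. R. Alur, L. D'Antoni, J. Deshmukh, M. Raghothaman, Y. Yuan. Regular functions and cost register automata. *LICS 2013*.
5. M. Chrobak. Finite automata and unary languages. *Theoret. Comput. Sci.* 47, 1986.
6. S. Gaubert. Rational series over dioids and discrete event systems. *11th International Conference on Analysis and Optimization of Systems*, 1994.
7. M. Gavalec. Linear matrix period in max-plus algebra. *Linear Algebra Appl.* 307, 2000.
8. P. Gawrychowski. Chrobak normal form revisited, with applications. *CIAA 2011*.
9. V. Geffert. Magic numbers in the state hierarchy of finite automata. *Inform. and Comput.* 205, 2007.
10. M. Hartmann, C. Arguelles. Transience bounds for long walks. *Math. Oper. Res.* 24, 1999.
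11. R. M. Karp. A characterization of the minimum cycle mean in a digraph. *Discrete Math.* 23, 1978.
12. S. Lombardy. Sequentialization and unambiguity of (max,+) rational series over one letter. *Workshop on Max-Plus Algebras*, 2001.
13. G. Merlet, T. Nowak, S. Sergeev. Weak CSR expansions and transience bounds in max-plus algebra. *Linear Algebra Appl.* 461, 2014. arXiv:1310.2475.
14. K. Nachtigall. Powers of matrices over an extremal algebra with applications to periodic graphs. *Math. Methods Oper. Res.* 46, 1997.
15. T. Nowak, B. Charron-Bost. An overview of transience bounds in max-plus algebra. *Contemp. Math.* 616, 2014. arXiv:1405.3458.
16. Z. Sawa. Efficient construction of semilinear representations of languages accepted by unary nondeterministic finite automata. *Fund. Inform.* 123, 2013.
17. S. Sergeev, H. Schneider. CSR expansions of matrix powers in max algebra. *Trans. Amer. Math. Soc.* 364, 2012. arXiv:0912.2534.
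18. L. J. Stockmeyer, A. R. Meyer. Word problems requiring exponential time. *STOC 1973*.
19. A. W. To. Unary finite automata vs. arithmetic progressions. *Inform. Process. Lett.* 109, 2009.
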